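# A direct proof of the definability theorem for coordinate geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madarász, Stannett and Székely proved that a relation is definable in a finitely field-definable coordinate geometry exactly when it is definable over the field and closed under the affine automorphisms of the geometry. We give a short proof of the full theorem by writing down a defining formula. The proof uses only elementary linear algebra and the definition of first-order truth.

## 1. The theorem

Fix an integer $d\ge 2$. Let $F$ be an ordered field, or a field with more than two elements. For points of $F^d$, write

$$\langle a_0,\dots,a_k\rangle=a_0+\operatorname{span}(a_1-a_0,\dots,a_k-a_0)$$

for their affine span. Repetitions are allowed, so $\langle a,a\rangle=\{a\}$. Collinearity and, in the ordered case, betweenness are given by

$$\begin{aligned}
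\mathrm{Col}(p,q,r)&\iff p=r\ \text{ or }\ q\in\langle p,r\rangle,\\
\mathrm{Bw}(p,q,r)&\iff q=p+\lambda(r-p)\ \text{ for some } \lambda\in F \text{ with } 0\le\lambda\le1.
\end{aligned}$$

Let $K$ be $\mathrm{Bw}$ in the ordered case and $\mathrm{Col}$ otherwise.

*Definable* means first-order definable without parameters, unless parameters are mentioned. A relation $S\subseteq(F^d)^n$ is *field-definable* if, as a subset of $F^{dn}$, it is definable in $F$. In the ordered case the language of $F$ includes $\le$.

A *finitely field-definable (FFD) coordinate geometry* is a structure

$$\mathcal G=(F^d;S_1,\dots,S_m)$$

such that each relation $S_i$ is field-definable and $K$ is definable in $\mathcal G$. An *affine automorphism* of $\mathcal G$ is an affine bijection $A$ of $F^d$ with $AS_i=S_i$ for every $i$. Here $A$ acts on tuples of points entry by entry.

**Theorem** ([MSS, Theorem 5.1.2]). *Let $\mathcal G$ be an FFD coordinate geometry over $F$, and let $R\subseteq(F^d)^n$. The following are equivalent.*

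- (i) *$R$ is definable in $\mathcal G$.*
- (ii) *$R$ is field-definable and closed under the automorphisms of $\mathcal G$.*
- (iii) *$R$ is field-definable and closed under the affine automorphisms of $\mathcal G$.*

### Previous work

The substantial implication is (iii) ⇒ (i). The proof in [MSS, §§5.2–5.6] has four stages.

1. It derives Simon's ultrapower criterion for definability from a form of Svenonius's theorem and the Keisler–Shelah isomorphism theorem.
2. It identifies each ultrapower of the geometry with a geometry over the corresponding ultrapower of the field.
3. It encodes affine invariance as a sentence about the field and transfers it by Łoś's theorem.
4. It factors the automorphisms of the ultrapower using the fundamental theorem of affine geometry.

Stannett [St], who credits the theorem to Madarász, extends this argument to expansions of fields under a factorisation hypothesis. He also works with ultrapowers and Simon's criterion, and uses the fundamental theorem to recover the FFD case. I know of no other proof of the full theorem.

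Two older ideas underlie the present proof. The first is the construction of field operations by drawing parallels, which goes back to von Staudt and Hilbert [Hi]. We combine addition and multiplication in one ternary operation, as Hall does [Ha]. The second is to simulate coordinates in a frame and then quantify over frames. Gyssens, Van den Bussche and Van Gucht [GVV] used this over $\mathbb R$ to show that first-order logic with betweenness expresses all affine-invariant first-order database queries. They also treated certain subgroups of the affine group.

### What is new

We give a direct proof for every FFD geometry over every field allowed by the theorem. All four stages above disappear, and no outside theorem takes their place.

We first show that every field-definable relation can be defined from $K$ with the standard frame as parameters. We then let the frame vary, keeping only those frames in which the definitions of $S_1,\dots,S_m$ remain correct. These are exactly the images of the standard frame under affine automorphisms, so the definition of $R$ remains correct in them too. This gives the explicit formula (7).

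The complete proof occupies Sections 2 and 3. Section 4 contains remarks, including an example showing that the restriction to finitely many relations is necessary.

## 2. Defining coordinates

Let $\mathcal A=(F^d;K)$. Collinearity is definable in $\mathcal A$ in the ordered case too, since three points are collinear exactly when one lies between the other two. Write

$$(x,y)\parallel\langle a_0,\dots,a_k\rangle\quad\text{for}\quad x-y\in\operatorname{span}(a_1-a_0,\dots,a_k-a_0).$$

**Lemma 1.** *Let $k\ge1$ and $\bar a=(a_0,\dots,a_k)$. The relations $x\in\langle\bar a\rangle$ and $(x,y)\parallel\langle\bar a\rangle$, in the variables $x,y,\bar a$, are definable in $\mathcal A$.*

*Proof.* The formula $\mathrm{Col}(a_0,x,a_1)\wedge(a_0=a_1\to x=a_0)$ defines $x\in\langle a_0,a_1\rangle$. For $k\ge2$, use induction and

$$x\in\langle\bar a\rangle\iff\exists y\in\langle a_0,\dots,a_{k-1}\rangle\ \ \exists z\in\langle a_0,a_k\rangle\ \ x\in\langle y,z\rangle.\tag{1}$$

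Then define parallelism by

$$(x,y)\parallel\langle\bar a\rangle\iff x\in\langle\bar a,y\rangle\ \wedge\ \bigl(y\in\langle\bar a\rangle\ \vee\ \langle x,y\rangle\cap\langle\bar a\rangle=\varnothing\bigr).\tag{2}$$

To check these equivalences, translate all points so that $a_0=0$. Then $W=\langle\bar a\rangle$ is a linear subspace.

In (1), the right side clearly implies $x\in W$. Conversely, write $x\in W$ as $v+w$, with $v\in\operatorname{span}(a_1,\dots,a_{k-1})$ and $w\in Fa_k$. Since $|F|>2$, we can choose $t\ne0,1$. Put $y=v/(1-t)$ and $z=w/t$. Then $x=(1-t)y+tz\in\langle y,z\rangle$.

In (2), if $y\in W$, both sides say that $x\in W$. Suppose $y\notin W$. Both sides imply $x\in W+Fy$, so we may write $x=w+sy$ with $w\in W$. The left side says that $s=1$. The points of $\langle x,y\rangle$ are

$$\lambda w+\bigl(1+\lambda(s-1)\bigr)y\qquad(\lambda\in F),$$

and these all lie outside $W$ exactly when $s=1$. ∎

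Let $\bar e=(e_0,e_1,\dots,e_d)$, where $e_0=0$ and $e_1,\dots,e_d$ is the standard basis of $F^d$.

**Lemma 2.** *For every field-definable relation $S$ there is a formula $\varphi_S(\bar x,\bar u)$ in the language of $\mathcal A$ such that $\varphi_S(\bar x,\bar e)$ defines $S$.*

*Proof.* In this proof, definitions in $\mathcal A$ may use the parameters $\bar e$. Represent a scalar $t$ by the point $[t]=te_1$ on the definable line $L=\langle e_0,e_1\rangle$. We use Lemma 1 to define the coordinate maps and the field structure on $L$.

*Coordinates.* For $1\le i\le d$, let $\pi_i(x)=[x_i]$, where $x_i$ is the $i$th coordinate of $x$. Then

$$\pi_i(x)=[t]\iff\exists y\in\langle e_0,e_i\rangle\ \Bigl((x,y)\parallel\langle e_j:0\le j\le d,\ j\ne i\rangle\ \wedge\ (y,[t])\parallel\langle e_1,e_i\rangle\Bigr).\tag{3}$$

Indeed, for $y\in Fe_i$ the first conjunct says that $y=x_ie_i$. The second then says that $x_ie_i-te_1=\lambda(e_i-e_1)$ for some $\lambda$. Summing coordinates gives $x_i=t$. Conversely, if $x_i=t$, take $\lambda=t$. This argument includes the case $i=1$.

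*Arithmetic.* For $a,b,c,t\in F$,

$$c=a+tb\iff\exists x\ \Bigl(\pi_1(x)=[a]\ \wedge\ \pi_2(x)=[b]\ \wedge\ (x,[c])\parallel\langle[t],e_2\rangle\Bigr).\tag{4}$$

Indeed, the last conjunct says that $x=(c-t\lambda)e_1+\lambda e_2$ for some $\lambda$. The first two then say that $c-t\lambda=a$ and $\lambda=b$. The points $[0]=e_0$ and $[1]=e_1$ are among our parameters. Setting $t=1$ in (4) defines addition on $L$, and setting $a=0$ defines multiplication.

*Order.* In the ordered case, $t\ge0$ exactly when $\mathrm{Bw}([0],[t],[1])$ or $\mathrm{Bw}([0],[1],[t])$. Together with addition, this defines the order on $L$.

Thus $t\mapsto[t]$ is an isomorphism from $F$ onto a definable (ordered) field with universe $L$. Take a field formula $\rho$ defining $S$. Let $\varphi_S(\bar x,\bar e)$ say that $\rho$ holds, in this copy of $F$, of the images of the points $\bar x$ under $\pi_1,\dots,\pi_d$. ∎

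## 3. Proof of the theorem

**(i) ⇒ (ii).** Automorphisms preserve definable relations. To obtain a field formula for $R$, take its definition in $\mathcal G$. Replace each point variable by $d$ field variables, equality of points by equality of coordinates, and each $S_i$ by its field definition.

**(ii) ⇒ (iii).** Affine automorphisms are automorphisms.

**(iii) ⇒ (i).** Since $K$ is definable in $\mathcal G$, we may read formulas of $\mathcal A$ as formulas of $\mathcal G$.

Every affine bijection $A$ of $F^d$ is an automorphism of $\mathcal A$, because $A$ and $A^{-1}$ preserve each equation $q=p+\lambda(r-p)$. Hence, for every field-definable $S$, the formula of Lemma 2 satisfies

$$\varphi_S(\bar x,A\bar e)\iff\varphi_S(A^{-1}\bar x,\bar e)\iff\bar x\in AS.\tag{5}$$

For $\bar u=(u_0,\dots,u_d)$, put

$$\Gamma(\bar u)\ :=\quad\forall z\ \bigl(z\in\langle\bar u\rangle\bigr)\ \wedge\ \bigwedge_{i=1}^m\forall\bar y\ \bigl(S_i(\bar y)\leftrightarrow\varphi_{S_i}(\bar y,\bar u)\bigr).\tag{6}$$

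By Lemma 1, this is a parameter-free formula of $\mathcal G$. Its first conjunct says that $u_1-u_0,\dots,u_d-u_0$ is a basis, that is, $\bar u=A\bar e$ for an affine bijection $A$. By (5), the remaining conjuncts then say that $AS_i=S_i$ for every $i$. So $\Gamma$ defines the set of tuples $A\bar e$ with $A$ an affine automorphism of $\mathcal G$.

By (5) again, the parameter-free formula

$$\boxed{\ \exists\bar u\ \bigl(\Gamma(\bar u)\wedge\varphi_R(\bar x,\bar u)\bigr)\ }\tag{7}$$

defines the union of the sets $AR$ over all affine automorphisms $A$ of $\mathcal G$. This union contains $R$, since $A$ may be the identity. It is contained in $R$ by (iii). Therefore (7) defines $R$ in $\mathcal G$. ∎

## 4. Remarks

Nothing in this section is used in the proof above.

**The definition is effective and uniform.** Formula (7) is assembled mechanically from $d$, the field formulas for $R,S_1,\dots,S_m$, and the definition of $K$ in $\mathcal G$. It does not otherwise depend on the field. In particular, the scalar $t\ne0,1$ in Lemma 1 occurs only in the verification, so characteristic two needs no separate treatment.

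**The fundamental theorem of affine geometry is a by-product.** Let $f$ be an automorphism of $\mathcal A$. By Lemma 1, $f\bar e$ affinely spans $F^d$, so $f\bar e=A\bar e$ for an affine bijection $A$. The automorphism $A^{-1}f$ fixes $\bar e$. By the proof of Lemma 2, it induces an automorphism $\sigma$ of the (ordered) field on $L$ and commutes with every $\pi_i$. Hence $f(x)=A(\sigma x_1,\dots,\sigma x_d)$. Thus the geometric result that the earlier proof quotes follows from Section 2 in a few lines.

**Finiteness is necessary.** We used the finiteness of the list $S_1,\dots,S_m$ only to form the conjunction in (6). Problem 1 of [MSS] asks whether the results hold without it. They do not.

Take $F=\mathbb Q$, with or without its order, and let

$$\mathcal G=(\mathbb Q^d;K,S_1,S_2,\dots),\qquad S_j=(j\mathbb Z)^d.$$

Julia Robinson [Ro] proved that $\mathbb Z$ is definable in the field $\mathbb Q$, so each unary relation $S_j$ is field-definable. The field-definable relation $R=\{0\}=\bigcap_jS_j$ is preserved by every automorphism of $\mathcal G$. Thus (ii) and (iii) hold.

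However, any one formula mentions only relations among $K,S_1,\dots,S_N$, for some $N$. Translation by $N!\,e_1$ preserves these relations and moves $0$. So no formula defines $R$, and (i) fails. In particular, $\mathcal G$ and its expansion by $R$ have the same automorphisms but different definable relations.
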